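# SGD with momentum by summation by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Gao and Yin proved that stochastic gradient descent with momentum obeys the same convergence bound as plain SGD on smooth nonconvex functions. We give a half-page proof of a stronger statement. We apply the smoothness inequality forwards and backwards along each step, add the results, and use Jensen's inequality once. The proof needs no auxiliary sequence, no Lyapunov function and no Lipschitz continuity of the gradient. We also recover their multistage and strongly convex theorems, and we determine the optimal noise constant in the nonconvex bound.

## 1. Setting, prior work, and what is new

### Setting

Let $f:\mathbb R^d\to\mathbb R$ be differentiable with $f^*=\inf f>-\infty$. Assume that, for some $L>0$,

$$
\langle\nabla f(x),v\rangle\le f(x)-f(x-v)+\tfrac L2\|v\|^2\qquad\text{for all }x,v. \tag{S}
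$$

This is the usual quadratic upper bound, and it is the definition of $L$-smoothness in [1].

Fix $x^1$, a step size $\alpha>0$ and a momentum weight $\beta\in[0,1)$. SGD with momentum (SGDM) is the iteration

$$
m^0=0,\qquad m^k=\beta m^{k-1}+(1-\beta)\tilde g^k,\qquad x^{k+1}=x^k-\alpha m^k .
$$

Conditionally on the past, $\tilde g^k$ has mean $g^k=\nabla f(x^k)$, and $\|\tilde g^k-g^k\|^2$ has mean at most $\sigma^2$. These hypotheses follow from Assumption 1 of [1], and we assume them throughout. Write

$$
\Delta=f(x^1)-f^*,\qquad G_k=\mathbb E\|g^k\|^2,\qquad M_k=\mathbb E\|m^k\|^2 .
$$

All expectations below are finite by induction on $k$, because (S) gives $\|\nabla f(x)\|^2\le 2L(f(x)-f^*)=O(1+\|x\|^2)$.

The main theorem of [1] is the following.

> **Theorem (Liu–Gao–Yin [1, Theorem 1]).** If $\alpha\le\min\Big\{\frac{1-\beta}{L(4-\beta+\beta^2)},\ \frac{1-\beta}{2\sqrt2L\sqrt{\beta+\beta^2}}\Big\}$, then for every $K\ge1$,
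> $$
> \frac1K\sum_{k=1}^K G_k\le\frac{2\Delta}{K\alpha}+\Big(1+\frac{\beta+5\beta^2}{8(1+\beta)}\Big)L\alpha\sigma^2. \tag{LGY}
> $$

For plain SGD with $\alpha\le1/L$, the classical bound is $2\Delta/(K\alpha)+L\alpha\sigma^2$ [2]. The earlier bounds for SGDM in [3, 4] lost a factor $1/(1-\beta)$ in the noise term.

### Known proofs

The proof in [1] uses the virtual iterates $z^k=x^k-\frac{\alpha\beta}{1-\beta}m^{k-1}$ of [5], together with a Lyapunov function that involves every past step. Several other proofs of bounds of this order are known.

- Mai and Johansson [6] use the Moreau envelope at $z^k$.
- Defazio [7] uses a Lyapunov function built from $f(z^k)$, $f(x^{k-1})$ and $\|x^k-x^{k-1}\|^2$.
- Fatkhullin, Tyurin and Richtárik [8] avoid $z^k$ and instead control the error between the momentum and the true gradient.
- Wang and Yurtsever [9, §5] and Tao, Yu, Zou and Zhang [10, App. C.1] give recent virtual-iterate proofs.

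Two other simple analyses prove less. Défossez et al. [11, App. B] assume bounded gradients. The noise term of Kondo and Iiduka [12] does not vanish as $\alpha\to0$ at fixed batch size.

The simplest previous route I know is the streamlined virtual-iterate argument, which has five steps:

1. Construct $z^k$ and derive its recursion.
2. Apply (S) along that sequence.
3. Split $\langle\nabla f(z^k),g^k\rangle$ by Young's inequality or polarization.
4. Bound $\nabla f(z^k)-g^k$ by Lipschitz continuity of $\nabla f$.
5. Absorb the resulting error using a second-moment recursion for the momentum.

The route of [8] omits step 1, but it has analogues of steps 2–5.

### What is new

**The proof in Section 2 eliminates steps 1, 3 and 4.** It uses only (S) and the second-moment recursion. It never compares two gradients, and it has no free parameter to tune. It gives (LGY) with smaller constants on a larger range of step sizes.

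The omitted steps are not hidden elsewhere, since the proof covers functions for which step 4 fails. For example, $x^2+e^{-|x|^{3/2}}$ satisfies (S) with $L=5$, but its derivative is not Lipschitz. The smooth nonconvex analyses cited above all use a Lipschitz gradient, including that of [1], which states only (S). Likewise, [13] treats SGD under upper smoothness but assumes a Lipschitz gradient for SGDM.

The remaining sections are not needed for (LGY).

- Section 3 proves the multistage theorem of [1] by the same argument, under fewer hypotheses.
- Section 4 extends the step-size range to $\alpha\le(1+\beta)/L$ and obtains the optimal noise constant. To my knowledge this bound is new.
- Section 5 proves the strongly convex results of [1] by a separate short induction.

Some ingredients are standard. The recursion (5) below is a routine use of Jensen's inequality. Trading $\langle g^k,x^k-x^{k-1}\rangle$ for a difference of function values is familiar from [5, 6], where convexity or weak convexity bounds it from below. Here (S) bounds it from above. Summation by parts plays a role related to that of the cross term $\langle\nabla f,m\rangle$ in the Lyapunov function of [14].

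## 2. The main theorem

**Theorem A.** *Let $\theta=L\alpha\frac{1+\beta}{1-\beta}$. For every $K\ge1$,*

$$
(2-\theta)\,\frac1K\sum_{k=1}^K G_k\le\frac{2\Delta}{K\alpha}+(1+\beta)L\alpha\sigma^2 .
$$

**Proof.** Apply (S) with $(x,v)$ equal to $(x^k,\alpha m^k)$, to $(x^{k+1},-\alpha m^k)$, and to $(x^K,\frac{\alpha}{1-\beta}m^K)$. Using $f\ge f^*$ in the last case, we get

$$
\alpha\langle g^k,m^k\rangle\le f(x^k)-f(x^{k+1})+\tfrac{L\alpha^2}{2}\|m^k\|^2, \tag{1}
$$

$$
-\alpha\langle g^{k+1},m^k\rangle\le f(x^{k+1})-f(x^k)+\tfrac{L\alpha^2}{2}\|m^k\|^2, \tag{2}
$$

$$
\alpha\langle g^K,m^K\rangle\le(1-\beta)\big(f(x^K)-f^*\big)+\tfrac{L\alpha^2}{2(1-\beta)}\|m^K\|^2. \tag{3}
$$

Sum $(1)+\beta\cdot(2)$ over $1\le k<K$ and add (3). The function values telescope to $(1-\beta)\Delta$. The left sides add up to

$$
\alpha\sum_{k=1}^K\langle g^k,m^k-\beta m^{k-1}\rangle=\alpha(1-\beta)\sum_{k=1}^K\langle g^k,\tilde g^k\rangle .
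$$

Taking expectations and dividing by $\alpha(1-\beta)$ gives

$$
\sum_{k=1}^K G_k\le\frac\Delta\alpha+\frac\theta2\,R,\qquad\text{where }R=\sum_{k=1}^{K-1}M_k+\frac{M_K}{1-\beta^2}. \tag{4}
$$

The noise is conditionally centred and $\|\cdot\|^2$ is convex, so

$$
\begin{aligned}
M_k&\le\mathbb E\|\beta m^{k-1}+(1-\beta)g^k\|^2+(1-\beta)^2\sigma^2\\
&\le\beta M_{k-1}+(1-\beta)G_k+(1-\beta)^2\sigma^2 .
\end{aligned}\tag{5}
$$

Summing (5) and dividing by $1-\beta$ gives

$$
R\le\sum_{k=1}^{K-1}M_k+\frac{M_K}{1-\beta}\le\sum_{k=1}^KG_k+K(1-\beta)\sigma^2 .
$$

Substitute this into (4) and multiply by $2/K$. ∎

**Deduction of (LGY).** We have $4-\beta+\beta^2-2(1+\beta)=(1-\beta)(2-\beta)>0$. So the first step-size condition of [1] alone gives $\theta\le\frac12$, and Theorem A yields

$$
\frac1K\sum_{k=1}^K G_k\le\frac{4\Delta}{3K\alpha}+\frac{2(1+\beta)}3L\alpha\sigma^2 .
$$

Both coefficients are smaller than those in (LGY), since

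$$
1+\frac{\beta+5\beta^2}{8(1+\beta)}-\frac{2(1+\beta)}3=\frac{8-5\beta-\beta^2}{24(1+\beta)}>0 .
$$

This completes the proof of the main theorem of [1].

## 3. Multistage SGDM

Now let iteration $k$ use deterministic parameters $\alpha_k>0$ and $\beta_k$. As in [1], the quantity $\alpha_k\beta_k/(1-\beta_k)$ is held constant.

**Theorem B.** *Suppose that $\frac12\le\beta_k<1$ and $\frac{\alpha_k\beta_k}{1-\beta_k}=A\le\frac1{3L}$ for all $k$. Then for every $K\ge1$,*

$$
\sum_{k=1}^K\alpha_kG_k\le2\Delta+3L\sigma^2\sum_{k=1}^K\alpha_k^2 .
$$

**Proof.** The hypotheses give $\alpha_k\le A$ and $\beta_k=A/(A+\alpha_k)$. Hence

$$
(A+\alpha_k)m^k-Am^{k-1}=\alpha_k\tilde g^k. \tag{6}
$$

Inequalities (1) and (2) hold with $\alpha_k$ in place of $\alpha$. Sum them over $k<K$ with weights $1+A/\alpha_k$ and $A/\alpha_k$ respectively. Then add (S) at $x^K$ with $v=(A+\alpha_K)m^K$.

By (6), the left sides add up to $\sum_{k\le K}\alpha_k\langle g^k,\tilde g^k\rangle$. The function values telescope to at most $\Delta$. Therefore

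$$
\sum_{k\le K}\alpha_kG_k\le\Delta+\frac L2\Big[\sum_{k<K}(2A+\alpha_k)\alpha_kM_k+(A+\alpha_K)^2M_K\Big]\le\Delta+\frac{3LA}2R',
$$

where $R'=\sum_{k\le K}\alpha_kM_k+AM_K$.

Multiplying (5), with $\beta_k$ in place of $\beta$, by $A+\alpha_k$ gives

$$
(A+\alpha_k)M_k-AM_{k-1}\le\alpha_kG_k+\frac{\alpha_k^2\sigma^2}{A+\alpha_k}.
$$

Summing yields $R'\le\sum_{k\le K}\alpha_kG_k+\frac{\sigma^2}A\sum_{k\le K}\alpha_k^2$. Substitute this above and use $3LA\le1$. ∎

In [1, Theorem 3] there are $n$ stages. Stage $l$ has step size $a_l$ and length $T_l$, with $a_lT_l=A_2$. The hypotheses there include $A=1/(24\sqrt2L)$ and momentum weights at least $\frac12$, so Theorem B applies. Dividing by $nA_2$ gives

$$
\frac1n\sum_{l=1}^n\frac1{T_l}\sum_{k\in\text{stage }l}G_k\le\frac{2\Delta}{nA_2}+\frac1n\sum_{l=1}^n3La_l\sigma^2 .
$$

This is their bound with its additional nonnegative noise term removed. We do not need their monotonicity of the momentum weights, their condition linking the first and last weights, or their lower bound on the stage lengths.

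## 4. The optimal noise constant

Replacing Jensen's inequality in (5) by an exact expansion makes the noise term sharp.

**Theorem C.** *For constant parameters with $\alpha\le(1+\beta)/L$, and every $K\ge1$,*

$$
\Big(2-L\alpha\frac{1-\beta}{1+\beta}\Big)\frac1K\sum_{k=1}^KG_k\le\Big(1+\frac{2\beta L\alpha}{1-\beta^2}\Big)\frac{2\Delta}{K\alpha}+L\alpha\sigma^2. \tag{7}
$$

*For every such $\alpha$ and $\beta$, the coefficient of $\sigma^2$ cannot be decreased.*

**Proof.** Put $\delta=1-\beta$ and $G=\sum_{k\le K}G_k$. Let $u=\beta m^{k-1}+\delta g^k$, the conditional mean of $m^k$. Expanding $\beta^2\|m^{k-1}\|^2=\|u-\delta g^k\|^2$ and using $M_k\le\mathbb E\|u\|^2+\delta^2\sigma^2$ gives

$$
M_k-\beta^2M_{k-1}\le2\delta\,\mathbb E\langle g^k,m^k\rangle+\delta^2(\sigma^2-G_k). \tag{8}
$$

Over $k\le K$, the left sides sum to $(1-\beta^2)R$. Also, (1) gives $\sum_{k\le K}\mathbb E\langle g^k,m^k\rangle\le\Delta/\alpha+L\alpha R/2$. Hence

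$$
(1+\beta-L\alpha)R\le\frac{2\Delta}\alpha+\delta(K\sigma^2-G).
$$

Multiply (4) by $1+\beta-L\alpha\ge0$ and substitute this bound:

$$
\Big(1+\beta-L\alpha+\frac{\theta\delta}2\Big)G\le(1+\beta-L\alpha+\theta)\frac\Delta\alpha+\frac{\theta\delta}2K\sigma^2 .
$$

Since $\theta\delta=(1+\beta)L\alpha$ and $\theta-L\alpha=2\beta L\alpha/\delta$, multiplying by $\frac{2}{(1+\beta)K}$ gives (7).

For sharpness, take $f(x)=Lx^2/2$ on $\mathbb R$ and $\tilde g^k=Lx^k\pm\sigma$ with independent fair signs. Then (1), (2) and (8) are equalities. The only slack in the proof comes from (3), from $f(x^{K+1})\ge f^*$, and from $M_K\le M_K/(1-\beta^2)$.

The iterates obey a linear recursion with characteristic polynomial $t^2-(1+\beta-L\alpha\delta)t+\beta$. Both roots lie in the open unit disc, because $0\le\beta<1$ and $0<L\alpha\delta<2(1+\beta)$. So the iterates are bounded, and the total slack is bounded uniformly in $K$. The two sides of (7) therefore differ by $O(1/K)$, and both tend to $L\alpha\sigma^2$. ∎

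The stationary behaviour of SGDM on quadratics is well understood; see, for example, [15]. Theorem C shows that, in this step-size range, no nonconvex function satisfying (S) has a larger long-run average of $G_k$ than this quadratic.

If $L\alpha\le\frac{1-\beta^2}{1+\beta^2}$, and in particular if $\alpha\le(1-\beta)/L$, the bracket on the left of (7) is at least the bracket on the right. In that range SGDM satisfies exactly the classical SGD bound:

$$
\frac1K\sum_{k=1}^KG_k\le\frac{2\Delta}{K\alpha}+L\alpha\sigma^2 .
$$

## 5. The strongly convex case

Take constant parameters. Theorem 2 of [1] is a statement about the virtual iterates, so we use them here. Put

$$
A=\frac{\alpha\beta}{1-\beta},\qquad z^k=x^k-Am^{k-1},\qquad Z_k=\mathbb Ef(z^k)-f^* .
$$

By (6), $z^{k+1}=z^k-\alpha\tilde g^k$.

We use three textbook facts [16, §2.1]. If $f$ is $\mu$-strongly convex and satisfies (S), then $\mu\le L$, the gradient is $L$-Lipschitz, and $\|\nabla f\|^2\ge2\mu(f-f^*)$.

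**Theorem D.** *Let $f$ be $\mu$-strongly convex with $\mu>0$, and let $\alpha\le\frac{1-\beta}{5L}$. Put $\rho=1-\alpha\mu$ and $B=\frac{1+\beta^2}{2}\cdot\frac{L\alpha\sigma^2}{\mu}$. Then for all $1\le j\le k$,*

$$
Z_k\le\rho^{k-j}Z_j+B,\qquad \mathbb Ef(x^k)-f^*\le\tfrac54\rho^{k-1}\Delta+B .
$$

**Proof.** Let $\delta=1-\beta$ and $r_k=\max\{\sqrt{G_k},\ \sigma\sqrt{5\delta/4}\}$. We first show by induction that

$$
\sqrt{M_{k-1}}\le2r_k. \tag{9}
$$

This is trivial for $k=1$. Suppose it holds for $k$. The first line of (5) and Minkowski's inequality give

$$
M_k\le(2\beta+\delta)^2r_k^2+\delta^2\sigma^2\le\big((2-\delta)^2+\tfrac45\delta\big)r_k^2 .
$$

For $0<\delta\le1$,

$$
\big((2-\delta)^2+\tfrac45\delta\big)\big(1+\tfrac25\delta\big)^2=4-\tfrac{\delta^2}{125}(115-36\delta-20\delta^2)\le4 .
$$

Since $L\alpha\le\delta/5$, it follows that $(1+2L\alpha)\sqrt{M_k}\le2r_k$. Lipschitz continuity gives $r_k\le r_{k+1}+L\alpha\sqrt{M_k}$. Together these prove (9) for $k+1$.

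By (9) and $LA\le\beta/5$,

$$
\mathbb E\|\nabla f(z^k)-g^k\|^2\le L^2A^2(4G_k+5\delta\sigma^2)\le\tfrac4{25}G_k+\beta^2L\alpha\sigma^2 .
$$

Now apply (S) at $z^k$ and use $2\langle a,b\rangle=\|a\|^2+\|b\|^2-\|a-b\|^2$:

$$
\begin{aligned}
Z_{k+1}&\le Z_k-\alpha\,\mathbb E\langle\nabla f(z^k),g^k\rangle+\tfrac{L\alpha^2}2(G_k+\sigma^2)\\
&\le Z_k-\tfrac\alpha2\mathbb E\|\nabla f(z^k)\|^2-\tfrac\alpha2\big(1-\tfrac4{25}-L\alpha\big)G_k+\tfrac{1+\beta^2}2L\alpha^2\sigma^2\\
&\le\rho Z_k+(1-\rho)B .
\end{aligned}
$$

Iterating proves the first claim.

For $k\ge2$ we have $x^k=\beta x^{k-1}+\delta z^k$, so convexity gives

$$
\mathbb Ef(x^k)-f^*\le\beta\big(\mathbb Ef(x^{k-1})-f^*\big)+\delta\big(\rho^{k-1}\Delta+B\big).
$$

The second claim follows by induction, because $\rho-\beta\ge\frac45\delta$ implies $\frac54\beta+\delta\rho\le\frac54\rho$. ∎

**Comparison with [1].** Theorem 2 of [1] assumes $\alpha\le\frac{1-\beta}{5L}$ and one further step-size restriction. For $k\ge k_0=\lfloor\log0.5/\log\beta\rfloor$, it states that

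$$
Z_k\le\Big(1-\frac{\alpha\mu}{1+8\mu/L}\Big)^{k-k_0}\mathbb E[\mathcal L^{k_0}]+C\,\frac{L\alpha\sigma^2}\mu .
$$

The iterates start at index 1, so we read $k_0$ as 1 when the formula gives 0. Their Lyapunov function satisfies $\mathbb E[\mathcal L^{k_0}]\ge Z_{k_0}$, and their explicit constant satisfies

$$
C\ge\frac{1+\beta+\beta^2}{2(1+\beta)}+\frac{24\sqrt\beta}{25(1+\beta)}\ge\frac12+\frac{\beta^2}4+\frac{12\beta^2}{25}\ge\frac{1+\beta^2}2 .
$$

So the first claim of Theorem D, with $j=k_0$, implies their theorem. The second claim implies their Corollary 1, which bounds $\mathbb Ef(x^k)-f^*$ by $O(\max\{1-\alpha\mu,\beta\}^k+L\alpha\sigma^2/\mu)$.

## References

1. Y. Liu, Y. Gao, W. Yin. An improved analysis of stochastic gradient descent with momentum. NeurIPS 2020. arXiv:2007.07989.
2. S. Ghadimi, G. Lan. Stochastic first- and zeroth-order methods for nonconvex stochastic programming. *SIAM J. Optim.* 23, 2013.
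3. Y. Yan, T. Yang, Z. Li, Q. Lin, Y. Yang. A unified analysis of stochastic momentum methods for deep learning. IJCAI 2018.
4. H. Yu, R. Jin, S. Yang. On the linear speedup analysis of communication efficient momentum SGD for distributed non-convex optimization. ICML 2019.
5. E. Ghadimi, H. R. Feyzmahdavian, M. Johansson. Global convergence of the heavy-ball method for convex optimization. ECC 2015.
6. V. V. Mai, M. Johansson. Convergence of a stochastic gradient method with momentum for non-smooth non-convex optimization. ICML 2020. arXiv:2002.05466.
7. A. Defazio. Momentum via primal averaging: theoretical insights and learning rate schedules for non-convex optimization. arXiv:2010.00406.
8. I. Fatkhullin, A. Tyurin, P. Richtárik. Momentum provably improves error feedback! NeurIPS 2023. arXiv:2305.15155.
9. Z. Wang, A. Yurtsever. Generalized stochastic gradient descent with momentum methods for smooth optimization. arXiv:2602.23444.
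10. H. Tao, D. Yu, D. Zou, L. Zhang. When and why Muon wins: a complexity-theoretic separation from SGD. arXiv:2611.41906.
11. A. Défossez, L. Bottou, F. Bach, N. Usunier. A simple convergence proof of Adam and Adagrad. arXiv:2003.02395.
12. Y. Kondo, H. Iiduka. Accelerating SGDM via learning rate and batch size schedules: a Lyapunov-based analysis. arXiv:2508.03105.
13. Z. Liu. In-expectation convergence of stochastic gradient methods under heavy-tailed noise. arXiv:2606.00520.
14. S. Gadat, F. Panloup, S. Saadane. Stochastic heavy ball. *Electron. J. Stat.* 12, 2018.
15. I. Gitman, H. Lang, P. Zhang, L. Xiao. Understanding the role of momentum in stochastic gradient methods. NeurIPS 2019.
16. Y. Nesterov. *Introductory Lectures on Convex Optimization*. Kluwer, 2004.
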